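\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\con}{\smallfrown}
\newcommand{\ee}{\varepsilon}
\newcommand{\ct}{2^{<\nn}}
\newcommand{\sg}{\sigma}
\newcommand{\spa}{\mathrm{SP}}
\newcommand{\spw}{\mathrm{SP_w}}
\newcommand{\spc}{\mathrm{SP_c}}
\newcommand{\sss}{\mathcal{S}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\nU}{\mathsf{U}}
\newcommand{\nV}{\mathsf{V}}
\newcommand{\nK}{\mathsf{K}}
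\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Antichains of arbitrary spreading models]{Antichains of spreading models beyond weakly-null sequences and separable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotetext[1]{2020 \textit{Mathematics Subject Classification}: 46B06, 46B20, 03E15.}

\begin{abstract}
We remove the hypotheses of weak nullity and separability from a theorem of P. Dodos. If a Banach space $X$ has more than $\dens(X)$ inequivalent spreading models, then the branches of a dyadic tree in $X$ generate continuum many pairwise incomparable ones, arranged in one of two patterns. The cardinal bound is optimal and both patterns are needed. The result is new already for separable spaces: there is a quasi-reflexive space with a unique weakly-null spreading model whose conditional spreading models form an antichain of the size of the continuum.
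\end{abstract}

\section{Introduction}

Let $X$ be an infinite-dimensional real Banach space. We write $\spa(X)$ for the set of equivalence classes of spreading models generated by seminormalized Schauder basic sequences in $X$, ordered by domination. Its subset $\spw(X)$ consists of the classes generated by weakly-null sequences, and its subset $\spc(X)$ of the conditional classes. The only class which may lie outside these two subsets is that of $\ell_1$.

Much is known about $\spw(X)$. It is a semi-lattice in which countable sets have upper bounds \cite{AOST}. If it contains a strictly increasing infinite sequence, then it contains one of length $\omega_1$ (B. Sari \cite{Sa}). Its possible countable order types were determined in \cite{DOS,LeT}. Answering a question from \cite{DOS}, P. Dodos \cite{Do} proved that if $X$ is separable and $\spw(X)$ is uncountable, then the branches of a tree in $X$ generate an antichain of the size of the continuum. For $X^*$ separable, such an antichain was found independently by V. Ferenczi and C. Rosendal \cite{FR}. Weakly-null spreading models of higher order are treated in \cite{ST}.

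Less is known about $\spa(X)$. For separable $X$ it is countable or has the cardinality of the continuum \cite{FPR}, and individual conditional spreading sequences are analyzed in \cite{AMS,FOSZ}. These results do not address the following problem.

\begin{problem}
Does Dodos' theorem hold for all spreading models, and what is its correct form for an arbitrary Banach space?
\end{problem}

We regard spreading models as norms on $c_{00}$. We write $N\lesssim N'$ for domination, $N\sim N'$ for equivalence, and $N\vee N'$ for the pointwise maximum. As in \cite{Do}, a sequence is $C$-\textit{Schreier spreading} if, for each $k$, any two increasing $(k+1)$-tuples of its terms with indices at least $k$ are $C$-equivalent. The longest common initial segment of distinct $\sg,\tau\in2^\nn$ is denoted by $\sg\wedge\tau$. Our main result is the following.

\begin{thm}\label{t1}
Let $X$ be a Banach space, let $\sss$ be one of $\spa(X)$, $\spw(X)$, $\spc(X)$, and assume that $|\sss|>\dens(X)$. Then for every $\ee>0$ there is a seminormalized family $(x_t)_{t\in\ct}$ in $X$ with the following properties.
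\begin{enumerate}
\item[(1)] The sequences $(x_{\sg|n})_n$, $\sg\in2^\nn$, are Schauder basic with uniformly bounded constants. Each is $(1+\ee)$-Schreier spreading and generates a spreading model $N_\sg\in\sss$.
\item[(2)] If $\sg\neq\tau$, then $N_\sg$ and $N_\tau$ are incomparable.
\item[(3)] One of the following two patterns occurs.
\begin{enumerate}
\item[(A)] For all $\rho$ and all $\sg\neq\tau$ we have $N_\rho\lesssim N_\sg\vee N_\tau$.
\item[(B)] For all $\rho$ and all $\sg\neq\tau$ we have $N_\rho\lesssim N_\sg\vee N_\tau$ if and only if $\rho$ extends $\sg\wedge\tau$.
\end{enumerate}
\item[(4)] If $\sss=\spw(X)$, then every branch is weakly-null, and the whole family, in the canonical enumeration of $\ct$, is Schauder basic with constant at most $1+\ee$.
\end{enumerate}
\end{thm}

For $X$ separable and $\sss=\spw(X)$, this is \cite[Theorem 1]{Do} together with (3) and almost isometric constants. For separable spaces in general we obtain the following.

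\begin{cor}\label{c1}
If $X$ is separable, then each of $\spa(X)$ and $\spc(X)$ is countable or contains an antichain of the size of the continuum.
\end{cor}

The proof rests on an alternative which involves no assumption on cardinality.

\begin{thm}\label{t2}
Let $X$ be a Banach space and let $\sss$ be one of $\spa(X)$, $\spw(X)$, $\spc(X)$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] There are bounded sequences $(v_n)_n$ and $(w_n)_n$ in $X$ such that the sequences $(v_n+\lambda w_n)_n$, $0\leq\lambda\leq1$, generate pairwise incomparable spreading models in $\sss$.
\item[(b)] The set $\sss$ is closed under $\vee$. Moreover, every nonempty family $\mathcal{B}$ of normalized spreading models from $\sss$ has members $N^0,\dots,N^k$ such that, for some constant $C$, we have $N\leq C(N^0\vee\dots\vee N^k)$ for all $N\in\mathcal{B}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c2}
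Let $X$ and $\sss$ be as in Theorem \ref{t2}.
\begin{enumerate}
\item[(i)] If $\sss$ contains an uncountable chain, then it contains an antichain of the size of the continuum.
\item[(ii)] Under the Open Coloring Axiom, if $\sss$ is uncountable, then it contains an uncountable antichain.
\end{enumerate}
\end{cor}

Our last theorem shows that Theorem \ref{t1} is sharp in several respects.

\begin{thm}\label{t3}
There are separable spaces $X_1,\dots,X_4$, with $\spw(X_i)=\{\ell_2\}$ and $\spc(X_i)$ uncountable, such that the following hold.
\begin{enumerate}
\item[(a)] We have $\dim X_1^{**}/X_1=2$, and $\spc(X_1)$ is an antichain of the size of the continuum. Pattern \emph{(B)} does not occur in $X_1$.
\item[(b)] The poset $\spc(X_2)$ is isomorphic to $\ct\cup2^\nn$ ordered by reverse extension. Pattern \emph{(A)} does not occur in $X_2$.
\item[(c)] No family in $X_3$ satisfying \emph{(1)} and \emph{(2)} is a Schauder basic sequence in any enumeration.
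\item[(d)] The poset $\spa(X_4)$ contains a strictly increasing infinite sequence with no upper bound, but no uncountable chain.
\end{enumerate}
In addition:
\begin{enumerate}
\item[(e)] For every infinite cardinal $\kappa\leq2^{\aleph_0}$ there is a space $X$ with
\[ \dens(X)=|\spa(X)|=|\spw(X)|=|\spc(X)|=\kappa \]
which contains no family satisfying \emph{(1)} and \emph{(2)}.
\end{enumerate}
\end{thm}

By (c), the restriction to $\spw(X)$ in part (4) of Theorem \ref{t1} is necessary. By (a) and (d), the semi-lattice theorem of \cite{AOST} and Sari's theorem both fail for $\spa(X)$. The argument in \cite{Do} depends on Sari's theorem, so a different one is required.

We use a gliding hump and the Baire category theorem. The gliding hump is related to those in \cite{Sa} and \cite[Theorem 1.4]{DOS}, but it exploits cancellation instead of unconditionality. From \cite{Do} we take the use of Ces\`aro averages to encode weak nullity, the $F_\sigma$ case of Silver's theorem, and the passage from a Cantor set of sequences to a tree. The spaces $X_i$ combine the James--Lindenstrauss construction \cite{Li}, the $U^2$ and $V^2$ norms of \cite{KT}, and interpolation in the manner of \cite{DFJP}. Conditional spreading norms that are not obtained from the usual James-type constructions were exhibited earlier in \cite{AMS}. Part (e) is deduced from \cite{LeT}.

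In \S2 we code spreading models by completely metrizable spaces. Theorem \ref{t2} and Corollary \ref{c2} are proved in \S3, and Theorem \ref{t1} in \S4. In \S5 we construct spaces with prescribed conditional spreading models, and in \S6 we derive Theorem \ref{t3}.
\medskip

\noindent\textbf{Notations.} We let $\nn=\{0,1,\dots\}$. The tree $\ct$ is ordered by extension $\sqsubseteq$. Its canonical enumeration lists the nodes by length, and lexicographically within each level. The unit vectors of $c_{00}$ are $(e_i)_i$. A bounded sequence $\bx=(x_n)_n$ \textit{generates} the seminorm $N_\bx$ if, for every $a=\sum_{i\leq k}a_ie_i$,
\[ N_\bx(a)=\lim_{\substack{n_0<\dots<n_k\\ n_0\to\infty}}\Big\|\sum_{i=0}^k a_ix_{n_i}\Big\|. \]
Subsequences and norm-null perturbations of $\bx$ generate the same seminorm. We call $N_\bx$ a \textit{spreading model} if it is generated by a seminormalized Schauder basic sequence, and \textit{normalized} if $N_\bx(e_0)=1$. We write $N\in\sss$ when the class of $N$ lies in $\sss$. Standard facts are taken from \cite{AK,BL,Ke,LT}.

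\section{Coding spreading models}

We begin with a joint form of the Brunel--Sucheston theorem.

\begin{fact}\label{f1}
Given countably many bounded sequences in $X$, one can pass to a common subsequence so that every element of their closed linear span $W$ in $\ell_\infty(X)$ generates a seminorm. For each $a\in c_{00}$, the map $\bx\mapsto N_\bx(a)$ is a seminorm on $W$ bounded by $\|a\|_1\|\bx\|_\infty$.
\end{fact}

Indeed, one diagonalizes over the rational linear combinations and observes that the generating sequences form a closed subset of $\ell_\infty(X)$.

For a generated seminorm $N$ put
\[ \alpha(N)=\inf_{k\geq1}\frac1kN\Big(\sum_{i<k}e_i\Big),\qquad
\beta(N)=\inf_{k\geq1}\frac1kN\Big(\sum_{i<k}(e_{2i}-e_{2i+1})\Big). \]
By subadditivity both infima are limits. In particular, $\bx\mapsto\beta(N_\bx)$ is a continuous seminorm on the space $W$ of Fact \ref{f1}.

\begin{lem}\label{l1}
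Let $\bx$ generate $N$.
\begin{enumerate}
\item[(i)] If $\alpha(N)=0$, then $\bx$ is weakly-null. If $\beta(N)=0$, then $\bx$ is weakly Cauchy.
\item[(ii)] For every $a\in c_{00}$ we have $N(a)\geq\alpha(N)|\sum_ia_i|$.
\item[(iii)] If $\bx$ is weakly-null and $N\not\sim\ell_1$, then $\alpha(N)=0$.
\item[(iv)] We have $N\not\sim\ell_1$ if and only if $\beta(N)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If a norm-one functional is at least $\delta>0$ on a subsequence, then $\alpha(N)\geq\delta$. If it oscillates by more than $\delta$, then two interlaced subsequences give $\beta(N)\geq\delta$.

(ii) The average of the first $k$ right shifts of $a$ has seminorm at most $N(a)$. Its $\ell_1$-distance from $(\sum_ia_i)\frac1k\sum_{i<k}e_i$ tends to zero.

(iii) Here $N$ is suppression unconditional, so (ii) gives $N(a)\geq\frac12\alpha(N)\|a\|_1$.

(iv) Assume that $N\not\sim\ell_1$. By Rosenthal's $\ell_1$ theorem we may suppose that $\bx$ is weakly Cauchy. The weakly-null sequence $(x_{2n}-x_{2n+1})_n$ generates a seminorm $N'\leq2N$, so $N'\not\sim\ell_1$. By (iii), $\beta(N)=\alpha(N')=0$. The converse is clear.
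\end{proof}

Suppose that $\bx$ generates $N$ and $\beta(N)=0$. We say that $\bx$ has \textit{type} w if it is weakly-null and $N(e_0)>0$, and \textit{type} c if it is not weakly convergent. In both cases $\bx$ has a seminormalized basic subsequence, by the Kadec--Pe\l czy\'nski criterion \cite[Theorem 1.5.6]{AK}.

Conversely, a weakly convergent basic sequence is weakly-null. Hence every seminormalized basic sequence generating some $N\not\sim\ell_1$ has type w or c, according as $\alpha(N)=0$ or $\alpha(N)>0$. In the second case $N$ is conditional, by Lemma \ref{l1}(ii). Thus the two types generate exactly $\spw(X)\setminus\{\ell_1\}$ and $\spc(X)$.

\begin{fact}\label{f2}
Let $\bx$ have type \emph{w} or \emph{c}. There is $\delta>0$, unaffected by passing to subsequences, with the following property. Suppose that $\bx$ and $\by$ lie in a space $W$ as in Fact \ref{f1}, that $\|\by\|_\infty\leq\delta$ and $\beta(N_\by)=0$, and that $\by$ is weakly-null if $\bx$ is. Then $\bx+\by$ has the same type as $\bx$.
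\end{fact}

For type w take $\delta=\frac12\lim_n\|x_n\|$. For type c take half the distance from $X$ to the weak$^*$ limit of $\bx$ in $X^{**}$.

\begin{lem}\label{l2}
For $\theta\in\{\mathrm{w},\mathrm{c}\}$ there is an increasing sequence $(M^\theta_j)_{j\geq1}$ of completely metrizable subspaces of $X^\nn$ such that the following hold.
\begin{enumerate}
\item[(i)] Every $\bx\in M^\theta_j$ has type $\theta$, has basis constant at most $j$, and satisfies $1/j\leq\|x_n\|\leq j$ for all $n$. Moreover,
\begin{equation}\label{e1}
\Big|\,\Big\|\sum_{i=0}^ka_ix_{n_i}\Big\|-N_\bx(a)\Big|\leq2^{-n_0}\|a\|_\infty\qquad(k\leq n_0<\dots<n_k).
\end{equation}
\item[(ii)] For each $a\in c_{00}$, the map $\bx\mapsto N_\bx(a)$ is continuous on $M^\theta_j$.
\item[(iii)] Every sequence of type $\theta$ has a subsequence in some $M^\theta_j$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $M_j$ be the set of sequences with basis constant at most $j$ and $1/j\leq\|x_n\|\leq j$ which satisfy
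\[ \Big|\,\Big\|\sum_{i=0}^ka_ix_{n_i}\Big\|-\Big\|\sum_{i=0}^ka_ix_{m_i}\Big\|\,\Big|\leq(2^{-n_0}+2^{-m_0})\|a\|_\infty \]
whenever $k\leq n_0<\dots<n_k$ and $k\leq m_0<\dots<m_k$. This set is closed in $X^\nn$. Its members generate seminorms satisfying \eqref{e1}, which gives continuity of $\bx\mapsto N_\bx(a)$. Hence $\alpha$ and $\beta$ are upper semicontinuous on $M_j$, and the sets
\[ M^{\mathrm w}_j=\{\bx\in M_j:\alpha(N_\bx)=0\},\quad
M^{\mathrm c}_j=\{\bx\in M_j:\beta(N_\bx)=0,\ \alpha(N_\bx)\geq1/j\} \]
are $G_\delta$. By Lemma \ref{l1} their members have the stated types. For (iii), take a seminormalized basic subsequence and thin it out until \eqref{e1} holds.
\end{proof}

The next lemma is the $F_\sigma$ case of Silver's theorem, with the density in place of $\aleph_0$.

\begin{lem}\label{l3}
Let $F$ be a closed subset of $M^\theta_j$ whose members generate more than $\dens(X)$ classes. Then $F$ contains a Cantor set whose members generate pairwise inequivalent spreading models.
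\end{lem}
\begin{proof}
Put $\kappa=\dens(X)$. Remove from $F$ all open subsets which generate at most $\kappa$ classes. Since $F$ has weight at most $\kappa$, the removed points generate at most $\kappa$ classes altogether. The remainder $Y$ is therefore nonempty and closed, and each of its nonempty open subsets generates more than $\kappa$ classes.

The sets $E_m=\{(\bx,\by)\in Y^2:m^{-1}N_\by\leq N_\bx\leq mN_\by\}$ are closed. They are nowhere dense, because a nonempty rectangle $U\times V\subseteq E_m$ forces $U$ to generate a single class. Fix a complete metric on $Y$. By successive shrinking, choose nonempty open sets $U_t$, $t\in\ct$, such that for $m\geq1$ the sets of level $m$ have diameter at most $1/m$, have closures inside their predecessors, and satisfy $(U_s\times U_t)\cap E_m=\varnothing$ for $s\neq t$. The branches of this scheme determine the required Cantor set.
\end{proof}

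\begin{rem}\label{r1}
Restricting to basic sequences loses nothing. Suppose that a generating sequence $\bx$ has no seminormalized basic subsequence. After passing to a subsequence, it converges weakly to some $x$ and $(x_n-x)_n$ generates a seminorm $N'$, which is zero or lies in $\spw(X)$. Both $N_\bx(a)\geq\|x\||\sum_ia_i|$ and $|N_\bx(a)-N'(a)|\leq\|x\||\sum_ia_i|$ hold. Hence $N_\bx$ is equivalent to the maximum of $N'(a)$ and $\|x\||\sum_ia_i|$. Such sequences therefore add at most $|\spw(X)|+2$ classes.
\end{rem}

\section{Proof of Theorem \ref{t2}}

Assume that (a) fails. We verify the two assertions of (b).
\medskip

\noindent\textsc{Claim 1.} \textit{The set $\sss$ is closed under $\vee$.}
\medskip

\noindent\textit{Proof of Claim 1.} Let $N,N'\in\sss$. Since $\ell_1$ dominates every spreading model, we may assume that $N$ and $N'$ are generated by sequences $\bv$ and $\bw$ of type w or c. If the types differ, let $\bv$ be the one of type c. Apply Fact \ref{f1} and replace $\bw$ by a small multiple. By Fact \ref{f2}, each $\bv+\lambda\bw$ with $0\leq\lambda\leq1$ has the type of $\bv$, and so generates some $N_\lambda\in\sss$.

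For $\lambda\neq\mu$, the pairs $\{\bv,\bw\}$ and $\{\bv+\lambda\bw,\bv+\mu\bw\}$ have the same linear span. By Fact \ref{f1},
\begin{equation}\label{e2}
N_\lambda\vee N_\mu\sim N_\bv\vee N_\bw.
\end{equation}
As (a) fails, $N_\lambda\lesssim N_\mu$ for some $\lambda\neq\mu$. Then $N_\mu\sim N\vee N'$. \hfill$\lozenge$
\medskip

\noindent\textsc{Claim 2.} \textit{Every family $\mathcal B$ as in \emph{(b)} is uniformly dominated by the maximum of finitely many of its members.}
\medskip

\noindent\textit{Proof of Claim 2.} Suppose not. Then no member of $\mathcal B$ is equivalent to $\ell_1$. After splitting $\mathcal B$ in two, we may assume that all its members are generated by normalized sequences of the same type.

Fix $N^0\in\mathcal B$, generated by $\bz^0$, and let $\delta\leq1$ be given by Fact \ref{f2} for $\bz^0$. For $k\geq1$ proceed recursively. First choose $0<\ee_k\leq2^{-k}\delta$ such that
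\[ \ee_k\|a^i\|_1\leq2^{-k}\qquad(1\leq i<k). \]
By our assumption on $\mathcal B$, we can then choose $N^k\in\mathcal B$ and $a^k\in c_{00}$ such that
\[ \ee_kN^k(a^k)=1,\qquad\sum_{i<k}N^i(a^k)\leq2^{-k}. \]
Let $\bz^k$ be a normalized sequence of the given type generating $N^k$, and apply Fact \ref{f1} to all the $\bz^k$.

Let $(q_k)_{k\geq1}$ be dense in $[0,1]$ and put
\[ \bv=\bz^0-\sum_{k\geq1}\ee_kq_k\bz^k,\qquad\bw=\sum_{k\geq1}\ee_k\bz^k. \]
By Fact \ref{f2}, for $0\leq\lambda\leq1$ the sequence
$\bv+\lambda\bw=\bz^0+\sum_{k\geq1}\ee_k(\lambda-q_k)\bz^k$
generates some $N_\lambda\in\sss$. The triangle inequality gives
\[ \big|N_\lambda(a^k)-|\lambda-q_k|\big|\leq\sum_{i<k}N^i(a^k)+\sum_{i>k}\ee_i\|a^k\|_1\leq2^{1-k}. \]
Let $\lambda\neq\mu$. Along a subsequence with $q_k\to\mu$, we get $N_\mu(a^k)\to0$ and $N_\lambda(a^k)\to|\lambda-\mu|$. So $N_\lambda\not\lesssim N_\mu$, and (a) holds. This contradiction proves the claim and the theorem. \hfill$\lozenge$
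\medskip

Notice that in case (b) the set $\sss$ has no strictly increasing infinite sequence.

\begin{proof}[Proof of Corollary \ref{c2}]
In case (a) of Theorem \ref{t2} there is nothing to prove, so assume (b). Let $\mathcal N$ be the set of normalized spreading models from $\sss$, with the topology of pointwise convergence. Its members are $1$-Lipschitz for $\|\cdot\|_1$, so it has a countable base $(O_i)_i$.

For $g\in\sss$ put $K_g=\{N\in\mathcal N:N\lesssim g\}$. By (b), $K_g=\{N\in\mathcal N:N\leq Cg\}$ for some $C$, so $K_g$ is closed. Consequently $g\mapsto\{i:O_i\cap K_g\neq\varnothing\}$ is an order embedding of $\sss$ into $(\mathcal P(\nn),\subseteq)$. Every chain in $\sss$ is conversely well-ordered, and such chains in $\mathcal P(\nn)$ are countable. This proves (i).

The Open Coloring Axiom \cite{To} states that an open graph on a separable metric space either has an uncountable complete subgraph or is countably chromatic. Incomparability is an open graph on $\mathcal P(\nn)$. Thus $\sss$ either has an uncountable antichain or is a countable union of chains. In the latter case it is countable, which proves (ii).
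\end{proof}

\section{Proof of Theorem \ref{t1}}

Call $\iota:\ct\to\ct$ an \textit{embedding} if $\iota(t)^\con i\sqsubseteq\iota(t^\con i)$ for all $t$ and $i$. It induces a continuous injection of $2^\nn$, again denoted by $\iota$. We have $\iota(\sg)\wedge\iota(\tau)=\iota(\sg\wedge\tau)$, and $\iota(t)\sqsubseteq\iota(\rho)$ if and only if $t\sqsubseteq\rho$. Hence properties (2) and (3) pass from a family $(N_\sg)_\sg$ to $(N_{\iota(\sg)})_\sg$.

\begin{lem}\label{l4}
Under the hypotheses of Theorem \ref{t1}, there are $\theta$, $j$ and a continuous map $\sg\mapsto\bx^\sg$ from $2^\nn$ to $M^\theta_j$ such that the spreading models $N_\sg=N_{\bx^\sg}$ lie in $\sss$ and satisfy \emph{(2)} and \emph{(3)}.
\end{lem}
\begin{proof}
Choose $\theta$ such that $\spa_\theta(X)\subseteq\sss$ and $|\spa_\theta(X)|>\dens(X)$. Some $M^\theta_j$ generates more than $\dens(X)$ classes. The terms of the sequences in the Cantor set given by Lemma \ref{l3} span a separable subspace. So we may assume that $X$ is separable and that $\sss=\spa_\theta(X)$ is uncountable. We apply Theorem \ref{t2}.
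\medskip

\noindent\textit{Case 1. Alternative \emph{(a)} holds.} Let $N_\lambda$ be generated by $\bv+\lambda\bw$. Being pairwise incomparable, none of these is equivalent to $\ell_1$. Hence each $N_\lambda$ is generated by a member of some $M^\theta_j$. The set $\{N_\lambda:0\leq\lambda\leq1\}$ is compact for pointwise convergence, so
\[ \{\bx\in M^\theta_j:N_\bx=N_\lambda\text{ for some }\lambda\in[0,1]\} \]
is closed in $M^\theta_j$. For some $j$ it generates uncountably many classes. Lemma \ref{l3} yields a Cantor set satisfying (2), and \eqref{e2} gives pattern (A).
\medskip

\noindent\textit{Case 2. Alternative \emph{(b)} holds.} Consider those $g\in\sss\cup\{0\}$ which are dominated by uncountably many members of $\sss$. The zero seminorm is one of them. As there are no strictly increasing infinite sequences, we can fix a maximal such $g$.

For some $j$, the closed set $\{\bx\in M^\theta_j:g\leq jN_\bx\}$ generates uncountably many classes. By Lemma \ref{l3} it contains a Cantor set $P$ generating pairwise inequivalent models. Shrinking $P$, we may assume that none of them is equivalent to $g$. Put $J(\bx,\by)=N_\bx\vee N_\by$, which lies in $\sss$. By the maximality of $g$, for each $\bx\in P$ the function $J(\bx,\cdot)$ takes only countably many values up to equivalence.
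\medskip

\noindent\textsc{Claim 3.} \textit{Every nonempty open rectangle $U\times V$ in $P^2$ contains a nonempty open rectangle on which the class of $J$ is constant.}
\medskip

\noindent\textit{Proof of Claim 3.} For $m\geq1$ and $O\neq\varnothing$ in a countable base of $V$, let
\[ H(O,m)=\{\bx\in P:J(\bx,\by)\leq mJ(\bx,\by')\text{ for all }\by,\by'\in O\}. \]
These sets are closed, and we check that they cover $P$. Given $\bx$, let $(h_l)_l$ represent the classes of $J(\bx,\cdot)$. The closed sets $\{\by:m^{-1}h_l\leq J(\bx,\by)\leq mh_l\}$ cover $V$. By Baire's theorem one of them contains some $O$, and then $\bx\in H(O,m^2)$.

By Baire's theorem again, some $H(O,m)$ contains a nonempty open set $U'\subseteq U$. On $U'\times O$ the class of $J$ does not depend on the second variable. Repeating the argument inside $U'\times O$ with the variables interchanged proves the claim. \hfill$\lozenge$
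\medskip

Using Claim 3, choose nonempty clopen sets $U_t\subseteq P$, with diameters tending to zero as $|t|\to\infty$, and $T_t\in\sss$ such that:
\begin{enumerate}
\item[(i)] $U_{t^\con0}$ and $U_{t^\con1}$ are disjoint subsets of $U_t$;
\item[(ii)] $J\sim T_t$ on $U_{t^\con0}\times U_{t^\con1}$;
\item[(iii)] no point of $U_{t^\con0}\cup U_{t^\con1}$ generates a model equivalent to $T_t$.
\end{enumerate}
Condition (iii) only requires us to avoid one point of $P$. Let $\bx^\sg$ be the point of $\bigcap_nU_{\sg|n}$. Then
\begin{equation}\label{e3}
N_\sg\vee N_\tau\sim T_{\sg\wedge\tau}\qquad(\sg\neq\tau),
\end{equation}
and (iii) implies (2). By \eqref{e3}, $N_\rho\lesssim T_s$ whenever $s\sqsubseteq\rho$. Hence $T_t\lesssim T_s$ whenever $s\sqsubseteq t$.

If there is $s$ with $T_t\sim T_s$ for all $t\sqsupseteq s$, then the branches through $s$ give pattern (A). Otherwise every node has an extension at which $T$ is strictly smaller. After composing with an embedding, we may then assume that $T$ decreases strictly along branches.

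We verify (B) in this situation. Let $t=\sg\wedge\tau$. If $t\sqsubseteq\rho$, then $N_\rho\lesssim T_t$. If not, then $s=\rho\wedge\sg$ is a proper initial segment of $t$. In that case $N_\rho\lesssim T_t$ would imply $T_s\sim N_\rho\vee N_\sg\lesssim T_t$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\bx^\sg=(x^\sg_n)_n\in M^\theta_j$ be given by Lemma \ref{l4}. Fix a large integer $m$ and numbers $\eta_t>0$ with $\prod_t(1+\eta_t)\leq1+\ee$. Following the canonical enumeration, we choose strictly increasing integers $n_t\geq m$, vectors $x_t$ and an embedding $\iota$ such that
\begin{equation}\label{e4}
\|x_t-x^\rho_{n_t}\|\leq2^{-m-|t|}\quad\text{whenever }\iota(t)\sqsubseteq\rho.
\end{equation}

At a node $t=s^\con i$, take any branch $\rho_t$ extending $\iota(s)^\con i$. At the root take any branch. Put $x_t=x^{\rho_t}_{n_t}$, with $n_t$ larger than all earlier indices. If $\theta=\mathrm w$, Mazur's lemma allows us to take $n_t$ so large that $\|y\|\leq(1+\eta_t)\|y+\lambda x_t\|$ for all scalars $\lambda$ and all $y$ in the span of the earlier vectors. By continuity, a sufficiently long initial segment of $\rho_t$ serves as $\iota(t)$.

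Fix $\sg$. By \eqref{e4}, the sequence $(x_{\sg|l})_l$ differs from a subsequence of $\bx^{\iota(\sg)}$ by errors of total norm at most $2^{1-m}$. The coordinate functionals of that subsequence have norm at most $2j^2$. So, for $m$ large, the branches are basic with uniformly bounded constants. The branch $\sg$ has type $\theta$ and generates $N=N_{\iota(\sg)}$.

For $k\leq l_0<\dots<l_k$, inequalities \eqref{e1} and \eqref{e4} give
\[ \Big|\,\Big\|\sum_{i=0}^ka_ix_{\sg|l_i}\Big\|-N(a)\Big|\leq3\cdot2^{-m}\|a\|_\infty\leq6j^22^{-m}N(a). \]
This proves (1) for $m$ large. Properties (2) and (3) are preserved by $\iota$, and (4) follows from the choice of the $n_t$.
\end{proof}

\section{Spaces with prescribed conditional spreading models}

All the separable examples come from the following result.

\begin{prop}\label{p1}
Let $Z\neq\{0\}$ be a separable Banach space and $\mathcal P$ a nonempty countable family of continuous seminorms on $Z$. There are a Banach space $X$ with separable bidual, a bounded linear surjection $Q:X^{**}\to Z$ with kernel $X$, and norms $N_z$ on $c_{00}$, for $z\in Z\setminus\{0\}$, such that the following hold.
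\begin{enumerate}
\item[(i)] Every seminormalized weakly-null sequence in $X$ has a subsequence equivalent to the unit vector basis of $\ell_2$.
\item[(ii)] If a sequence in $X$ generates $N$ and converges weak$^*$ to $F\in X^{**}\setminus X$, then $N\sim N_{QF}$.
\item[(iii)] We have $N_z\lesssim N_{z'}\vee N_{z''}$ if and only if there is $C$ such that
\[ p(z)\leq C\max\{p(z'),p(z'')\}\quad\text{for all }p\in\mathcal P. \]
\item[(iv)] We have $\spw(X)=\{\ell_2\}$, and $\spc(X)$ consists of the classes of the $N_z$. These two sets exhaust $\spa(X)$, and $\ell_2$ is its least element.
\end{enumerate}
\end{prop}

We first introduce some auxiliary seminorms on the space $c_{00}(Z)$ of finitely supported functions $f:\nn\to Z$. For a seminorm $p$ on $Z$, let
\[ \nV_p(f)=\sup_{k_0<\dots<k_m}\Big(\sum_{i<m}p\big(f(k_{i+1})-f(k_i)\big)^2\Big)^{1/2}. \]
Notice that $p(f(k))\leq\nV_p(f)$ for all $k$. An \textit{atom} is a finite sum $\sum_iz_i1_{J_i}$, where the $J_i$ are disjoint finite intervals and $\sum_ip(z_i)^2\leq1$. Let $\nU_p$ be the gauge of the convex hull of the atoms. For $t>0$ put
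\[ \nK_{p,t}(f)=\inf\big\{(\nU_p(g)^2+t^2\nV_p(h)^2)^{1/2}:f=g+h\big\}. \]
Then $\nK_{p,t}\leq\min\{\nU_p,t\nV_p\}$.

For scalar functions we omit $p$. If $g$ is scalar and $z\in Z$, then
\begin{equation}\label{e5}
\nV_p(gz)=p(z)\nV(g),\qquad\nK_{p,t}(gz)=p(z)\nK_t(g).
\end{equation}
For the lower bound in the second identity, compose with a linear functional $\phi$ satisfying $|\phi|\leq p$ and $\phi(z)=p(z)$.

For a finite interval $I$, let $D_If=(f-f(\max I))1_I$. Call a seminorm $\nu$ on $c_{00}(Z)$ \textit{regular} if it has the following properties, where $(I_j)_j$ is any finite family of disjoint finite intervals.
\begin{enumerate}
\item[(R1)] $\nu(f\circ r)\leq\nu(f)$ for every nondecreasing unbounded $r:\nn\to\nn$.
\item[(R2)] $\nu(\sum_j1_{I_j}f_j)^2\leq9\sum_j\nu(f_j)^2$.
\item[(R3)] $\sum_j\nu(D_{I_j}f)^2\leq9\nu(f)^2$.
\end{enumerate}

\begin{lem}\label{l5}
The seminorms $\nV_p$, $\nU_p$ and $\nK_{p,t}$ are regular.
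\end{lem}
\begin{proof}
Property (R1) is immediate for $\nV_p$ and $\nU_p$.

Consider $\nV_p$. In (R2), the squared increments with both endpoints in $I_j$ sum to at most $\nV_p(f_j)^2$. At most two other increments have an endpoint in $I_j$. Using $p(z-z')^2\leq2p(z)^2+2p(z')^2$, we obtain (R2) with constant $5$. For (R3), let $v_j$ be the $2$-variation of $f$ within $I_j$. The same count gives $\nV_p(D_{I_j}f)^2\leq3v_j^2$, and $\sum_jv_j^2\leq\nV_p(f)^2$.

Consider $\nU_p$. If $\nU_p(f_j)<\lambda_j$, then $\sum_j1_{I_j}f_j$ is a convex combination of functions $\sum_j\lambda_j1_{I_j}a_j$ with each $a_j$ an atom. Such a function is $(\sum_j\lambda_j^2)^{1/2}$ times an atom. This gives (R2) with constant $1$.

By convexity, it suffices to check (R3) for an atom $f=\sum_iz_i1_{J_i}$. If $I_j$ is contained in some $J_i$, then $D_{I_j}f=0$. In any case,
\[ \nU_p(D_{I_j}f)^2\leq4\sum_{i:\,J_i\cap I_j\neq\varnothing}p(z_i)^2. \]
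At most two of the $I_j$ meet a given $J_i$ without being contained in it. So (R3) holds with constant $8$.

Finally, all the operations in (R1)--(R3) are linear. Applying the estimates to both terms of a decomposition $f=g+h$ gives them for $\nK_{p,t}$.
\end{proof}

The next lemma expresses the classical failure of Young's inequality \cite{Y} at the exponent $2$.

\begin{lem}\label{l6}
There are $0<\ee_n\leq2^{-n}$, $t_n>0$ and $g_n\in c_{00}$ such that
\[ \tfrac12\leq\ee_n\nK_{t_n}(g_n)\leq1\quad\text{and}\quad
\lim_n\Big(\nV(g_n)^2+\sum_{i\neq n}\ee_i^2\nK_{t_i}(g_n)^2\Big)=0. \]
\end{lem}
\begin{proof}
We first show that $\nU/\nV$ is unbounded. Applying the Cauchy--Schwarz inequality to atoms, we get
\begin{equation}\label{e6}
\Big|\sum_kg(k)\big(h(k+1)-h(k)\big)\Big|\leq\nU(g)\nV(h).
\end{equation}
The functions
\[ \phi_n(u)=\sum_{l=1}^n2^{-l}\cos(2\pi4^lu),\qquad\psi_n(u)=\sum_{l=1}^n2^{-l}\sin(2\pi4^lu) \]
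are bounded and $\frac12$-H\"older on $[0,1]$, uniformly in $n$, and $\int_0^1\phi_n\psi_n'=\pi n$. Put $g(k)=\phi_n(k/m)$ and $h(k)=\psi_n(k/m)$ for $k\leq m$, and extend by zero. Then $\nV(g)$ and $\nV(h)$ are bounded by an absolute constant, while the sum in \eqref{e6} tends to $\pi n$ as $m\to\infty$. So $\nU/\nV$ is unbounded.

Next, suppose that $g$ is supported in $[0,m]$ and $g=g'+h$. Restricting to $[0,m]$ gives $\nU(g)\leq\nU(g')+(m+1)\nV(h)$. Hence $\nK_t(g)\geq\frac12\nU(g)$ for $t\geq m+1$.

Now proceed recursively. Choose $\ee_n\leq2^{-n}$ with $\ee_n\nU(g_i)\leq2^{-n}$ for $i<n$. Then choose $g_n$ with $\ee_n\nU(g_n)=1$ and $(1+\sum_{i<n}t_i)\nV(g_n)\leq2^{-n}$. Finally choose $t_n$ with $\nK_{t_n}(g_n)\geq\frac12\nU(g_n)$. The conclusion follows from $\nK_{t_i}\leq t_i\nV$ for $i<n$ and $\nK_{t_i}\leq\nU$ for $i>n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
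Rescaling a member of $\mathcal P$ does not affect (iii), so assume that $p\leq\|\cdot\|$ for all $p\in\mathcal P$. Let $(p_n)_n$ list each member of $\mathcal P$ infinitely often, and define
\[ \tn{f}^2=\nV_{\|\cdot\|}(f)^2+\sum_n\ee_n^2\nK_{p_n,t_n}(f)^2. \]
This is a regular norm on $c_{00}(Z)$. It satisfies $\|f(k)\|\leq\tn f$ for all $k$, and $\tn{z1_J}\leq2\|z\|$ for every finite interval $J$. Let $\widetilde X$ be its completion. By (R2), the projections $P_kf=f1_{[0,k]}$ have norm at most $3$.

Fix nonzero finite-dimensional spaces $Z_0\subseteq Z_1\subseteq\cdots$ with dense union in $Z$. Let $X$ be the closure in $\widetilde X$ of the set of $f\in c_{00}(Z)$ with $f(k)\in Z_k$ for all $k$. The $Z_k$ form a finite-dimensional decomposition of $X$, which is shrinking by (R2). Thus $X^{**}$ is identified with the space of all $F\in\prod_kZ_k$ such that $\sup_k\tn{P_kF}<\infty$. On bounded sets, weak$^*$ convergence is coordinatewise convergence. Every $F\in X^{**}$ has finite $2$-variation, so $QF=\lim_kF(k)$ defines a bounded operator into $Z$.
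\medskip

\noindent\textsc{Claim 4.} \textit{If $F\in X^{**}$ and $z=QF$, then $(P_k(F-z))_k$ converges in $\widetilde X$.}
\medskip

\noindent\textit{Proof of Claim 4.} Otherwise there are $\delta>0$ and successive intervals $I_j$ with $\tn{(F-z)1_{I_j}}\geq\delta$. Then
\[ \tn{D_{I_j}F}\geq\delta-2\|F(\max I_j)-z\|\geq\delta/2 \]
for all large $j$. This contradicts (R3) applied to $P_kF$ with $k$ large. \hfill$\lozenge$
\medskip

It follows that $\ker Q=X$. Given $z\in Z$, write it as an absolutely convergent series $\sum_jz_j$, with $z_j\in Z_{m_j}$ and $(m_j)_j$ strictly increasing. Then $F=\sum_jz_j1_{[m_j,\infty)}$ lies in $X^{**}$ and $QF=z$. So $Q$ is onto, and $X^{**}$ is separable.

For $a\in c_{00}$ put $s_a(k)=\sum_{i\geq k}a_i$, and define $N_z(a)=\tn{s_az}$. By \eqref{e5},
\begin{equation}\label{e7}
N_z(a)^2=\|z\|^2\nV(s_a)^2+\sum_n\ee_n^2p_n(z)^2\nK_{t_n}(s_a)^2.
\end{equation}
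In particular,
\begin{equation}\label{e8}
N_z(a)\geq\|z\|\max\Big\{\|a\|_2,\Big|\sum_ia_i\Big|\Big\}.
\end{equation}

The ``if'' part of (iii) follows from \eqref{e7}. For the converse, choose $a^n$ with $s_{a^n}=g_n$. By Lemma \ref{l6}, for every $z$,
\[ N_z(a^n)-\ee_n\nK_{t_n}(g_n)p_n(z)\to0. \]
Suppose that $N_z\leq C(N_{z'}\vee N_{z''})$. Evaluating at $a^n$ and letting $n\to\infty$ through the indices with $p_n=p$, we get $p(z)\leq C\max\{p(z'),p(z'')\}$. This proves (iii).

Now let $(x_n)_n$ in $X$ converge weak$^*$ to $F$, and put $z=QF$. Passing to a subsequence, choose $0<k_0<k_1<\cdots$ such that $P_{k_n}(x_n-F)\to0$ and $x_n-P_{k_{n+1}-1}x_n\to0$. Let $u_n=x_n1_{(k_n,k_{n+1})}$, and let $y$ be the limit in Claim 4. Then
\begin{equation}\label{e9}
x_n-\big(y+z1_{[0,k_n]}+u_n\big)\to0\quad\text{in }\widetilde X.
\end{equation}
The $u_n$ are bounded and vanish at every $k_m$. Applying (R2) and (R3) to the intervals $(k_n,k_{n+1}]$, we obtain
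\begin{equation}\label{e10}
\frac19\sum_na_n^2\tn{u_n}^2\leq\tn{\textstyle\sum_na_nu_n}^2\leq9\sum_na_n^2\tn{u_n}^2.
\end{equation}
If $F=0$, then $y=0$ and $z=0$. So \eqref{e9} and \eqref{e10} give (i).

Suppose that $z\neq0$ and that $(x_n)_n$ generates $N$. Fix $a=\sum_{i\leq m}a_ie_i$ and $n_0<\dots<n_m$, and put
\[ f=\Big(\sum_ia_i\Big)y+\sum_ia_iz1_{[0,k_{n_i}]}+\sum_ia_iu_{n_i}. \]
By \eqref{e9}, $\tn f\to N(a)$ as $n_0\to\infty$. The middle term is $(s_az)\circ r$ for a nondecreasing surjection $r$, so its norm is at most $N_z(a)$. By \eqref{e8} and \eqref{e10}, the other two terms are at most a constant multiple of $N_z(a)$. Thus $N\lesssim N_z$.

For the lower bound, let $r'(i)=k_{n_i}$ for $i\leq m$ and $r'(i)=k_{n_m+i-m}$ for $i>m$. By (R1), composition with $r'$ extends to a contraction on $\widetilde X$. It sends the middle term to $s_az$, and it annihilates the last term as well as $P_{k_{n_0}-1}y$. Therefore
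\[ \tn f\geq N_z(a)-\Big|\sum_ia_i\Big|\,\tn{y-P_{k_{n_0}-1}y}. \]
Letting $n_0\to\infty$ gives $N\geq N_z$, which proves (ii).

It remains to prove (iv). By (R2), $N_z(\sum_{i<k}(e_{2i}-e_{2i+1}))\leq6\|z\|\sqrt k$, so $N_z\not\sim\ell_1$. If $QF=z\neq0$, then a subsequence of $(P_kF)_k$ has type c and generates a model equivalent to $N_z$. Conversely, every seminormalized basic sequence in $X$ has a subsequence converging weak$^*$ either to $0$ or to a point outside $X$. Normalized block sequences are weakly-null, so $\spw(X)\neq\varnothing$. Now (iv) follows from (i), (ii) and \eqref{e8}.
\end{proof}

\section{Proof of Theorem \ref{t3}}

In parts (a)--(d) we specify $Z$ and $\mathcal P$ in Proposition \ref{p1}. We write $z\preceq z'$ if there is $C$ with $p(z)\leq Cp(z')$ for all $p\in\mathcal P$. For nonzero vectors this means that $N_z\lesssim N_{z'}$.
\medskip

\noindent(a) Let $Z=\rr^2$, and let $\mathcal P$ consist of the absolute values of the linear functionals with rational coefficients. By density, an inequality as in Proposition \ref{p1}(iii) extends to all functionals. Hence $z\preceq z'$ if and only if $z\in\rr z'$. So $\spc(X_1)$ is an antichain indexed by the projective line. If $z',z''$ are linearly independent, then $N_{z'}\vee N_{z''}$ dominates every $N_z$. This excludes pattern (B).
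\medskip

\noindent(b) Let $Z$ be the Hilbert space of functions $z:\ct\to\rr$ such that
\[ z(t)=z(t^\con0)+z(t^\con1)\ \text{ for all }t,\qquad\|z\|^2=\sum_t4^{-|t|}z(t)^2<\infty. \]
It contains the indicator $\delta_\sg$ of each branch $\sg$. Let $p_t(z)$ be the weighted norm of the restriction of $z$ to the nodes incomparable with $t$, and let $\mathcal P=\{p_t:t\in\ct\}$. Notice that $p_s\leq p_t$ for $s\sqsubseteq t$.

For $z\neq0$, put $b(z)=\{t:p_t(z)=0\}$. This set contains the root and is closed under initial segments. It is a chain, since otherwise $z$ would vanish on all long nodes, and hence everywhere. If $b(z)$ is infinite, then $z$ is a multiple of some $\delta_\sg$. If $b(z)$ is finite, then its complement has finitely many minimal nodes, so $\inf_{t\notin b(z)}p_t(z)>0$. In both cases, $z'\preceq z$ if and only if $b(z)\subseteq b(z')$. The vectors $\delta_\sg$ and $\delta_\sg+\delta_\tau$ realize all infinite and finite paths. This identifies $\spc(X_2)$.

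An uncountable antichain must contain three classes of the form $N_{\delta_\sg}$. Label the three branches so that $\rho$ does not extend $t=\sg\wedge\tau$. Then $p_t(\delta_\sg)=p_t(\delta_\tau)=0<p_t(\delta_\rho)$, which excludes pattern (A).
\medskip

\noindent(c) Let $Z=c_0$. For $0\leq\lambda\leq\frac12$ put $z_\lambda=(1,\lambda,\lambda^2,\dots)$ and $p_\lambda(z)=\dist(z,\rr z_\lambda)$. Let $\mathcal P$ consist of the $p_\lambda$ with $\lambda$ rational. Since $p_\lambda(z)$ is continuous in $\lambda$, the $z_\lambda$ are pairwise $\preceq$-incomparable. If $z$ lies on none of the lines $\rr z_\lambda$, then $\inf_\lambda p_\lambda(z)>0$, and so $N_z$ is the largest element of $\spa(X_3)$.

Suppose that $(x_t)_t$ satisfies (1) and (2) and is basic, with constant $K$, in some enumeration. No $N_\sg$ is the least or the largest element of $\spa(X_3)$. Therefore the branch $\sg$ converges weak$^*$ to some $F_\sg$ for which $QF_\sg$ is a nonzero multiple of some $z_{\lambda(\sg)}$. The numbers $\lambda(\sg)$ are distinct.

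Let $Y$ be the closed span of the $x_t$, and let $W\subseteq Y^{\perp\perp}$ be the closed span of the $F_\sg$. The coordinate functionals of $Y$ vanish on $W$. Applying the second adjoints of the basis projections, we get $\|y\|\leq K\|y+F\|$ for all $y\in Y$ and $F\in W$. Also, $\dist(x,Y)=\dist(x,Y^{\perp\perp})\leq\|x-F\|$ for all $x\in X_3$. Hence
\[ \|F\|\leq(K+1)\dist(F,Y)\leq2(K+1)\dist(F,X_3)\qquad(F\in W). \]
So $Q$ is an isomorphism on $W$. Any infinite set of the $z_\lambda$ has dense span in $c_0$, by the identity theorem for power series. Thus $W\simeq c_0$. This is impossible, because the separable dual space $X_3^{**}$ cannot contain $c_0$.
\medskip

\noindent(d) Let $Z=\ell_1$ and $G=\{\phi\in\ell_\infty:|\phi_0|\leq|\phi_1|\leq\dots\leq1\}$. Let $\mathcal P$ consist of the absolute values of the functionals in a countable weak$^*$ dense subset of $G$. Then $z'\preceq z$ if and only if there is $C$ with $|\phi(z')|\leq C|\phi(z)|$ for all $\phi\in G$.

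Suppose that $z$ is supported in $[0,k]$ and $z'\preceq z$. Testing on functionals which vanish on $[0,k]$ and equal $\pm1$ afterwards shows that $z'$ is supported in $[0,k]$ too. Hence $e_0,e_1,\dots$ is strictly increasing for $\preceq$. Moreover, the sets $\{z'':z''\preceq z'\}$ are linear subspaces, so every chain of classes below such a $z$ is finite.

Now let $z$ have infinite support. Take $0<c_0<c_1<\dots<1$ and signs $\eta_i$ with $\eta_iz_i=|z_i|$. For large $l$, the number
\[ s=\sum_{i>l}c_i|z_i|\Big/\sum_{i\leq l}c_i|z_i| \]
lies in $(0,1)$. Put $\phi_i=sc_i\eta_i$ for $i\leq l$ and $\phi_i=-c_i\eta_i$ for $i>l$. Then $\phi(z)=0$, and the moduli $|\phi_i|$ increase strictly. So $\phi+\gamma(z_je_i^*-z_ie_j^*)$ lies in $G$ for all small $\gamma$, and it vanishes at $z$. If $z'\preceq z$, it vanishes at $z'$ as well. Thus $z_jz_i'=z_iz_j'$ for all $i,j$, that is, $z'\in\rr z$.

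It follows that $\spc(X_4)$ is uncountable, and that no element of $\spa(X_4)$ lies above an infinite chain. Hence $(N_{e_k})_k$ has no upper bound, and all chains are countable.
\medskip

\noindent(e) We use the following result, established by D. H. Leung and W.-K. Tang in \cite[\S\S2--3]{LeT} in the course of proving their main theorem. There are Lorentz sequence spaces $E_A=d(w_A,1)$, indexed by the nonempty sets $A\subseteq\nn$, with two properties.
\begin{enumerate}
\item[(L1)] Their unit vector bases $u^A$ are weakly-null, and $u^A\lesssim u^B$ if and only if $A\subseteq B$.
\item[(L2)] Let $L$ be a countable family of nonempty subsets of $\nn$, closed under finite unions and with no strictly increasing infinite sequence. Put $Y_L=(\sum_{A\in L}E_A)_{\ell_1}$. Then $\spw(Y_L)$ consists of the classes of the $u^A$ with $A\in L$.
\end{enumerate}
Property (L2) extends to uncountable $L$, since each separable subspace of $Y_L$ lies in $Y_{L'}$ for a countable subfamily $L'$ closed under finite unions. Each such $Y_{L'}$ has a boundedly complete unconditional basis. So $Y_L$ is weakly sequentially complete, and $\spc(Y_L)=\varnothing$.

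Identify $\nn$ with $\ct$ and fix $\Gamma\subseteq2^\nn$ of size $\kappa$. Let $L$ consist of the sets $\ct\setminus\{t:t\sqsubseteq\xi\}$ with $\xi\in\ct\cup\Gamma$. This family has size $\kappa$, is closed under finite unions, and has no strictly increasing infinite sequence. Put $X=Y_L\oplus c_0$, which has density $\kappa$.

A spreading model of $X$ is equivalent to the maximum of two seminorms, generated in $Y_L$ and in $c_0$. Recall that $\spa(c_0)$ consists of the classes of the unit vector basis and the summing basis. By Remark \ref{r1}, we get $|\spa(X)|\leq\kappa$, and every separable subspace of $X$ has only countably many spreading models up to equivalence. In particular, no family in $X$ satisfies (1) and (2).

Clearly $|\spw(X)|\geq\kappa$. Finally, pairing $u^A$ with the summing basis of $c_0$ gives a sequence of type c. The differences of its consecutive disjoint pairs of terms generate a model equivalent to $u^A$. So these sequences generate $\kappa$ distinct classes in $\spc(X)$. This completes the proof of Theorem \ref{t3}. \qed

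\begin{rem}
If the Continuum Hypothesis fails, part (e) with $\kappa=\aleph_1$ shows that Corollary \ref{c1} is false for nonseparable spaces. We have not decided here whether some additional axiom is needed in Corollary \ref{c2}(ii). By (L1) and (L2), a counterexample would follow from an uncountable family $L\subseteq\mathcal P(\nn)$ which is closed under finite unions and has neither a strictly increasing infinite sequence nor an uncountable antichain. After taking complements, such a family is a Suslin lower semi-lattice; see \cite{RY} for the set theory of these objects.
\end{rem}

\begin{thebibliography}{AOST}

\bibitem[AK]{AK} F. Albiac and N. J. Kalton, \textit{Topics in Banach Space Theory}, Grad. Texts in Math., 233, Springer, 2006.

\bibitem[AOST]{AOST} G. Androulakis, E. Odell, Th. Schlumprecht and N. Tomczak-Jaegermann, \textit{On the structure of the spreading models of a Banach space}, Canad. J. Math., 57 (2005), 673--707.

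\bibitem[AMS]{AMS} S. A. Argyros, P. Motakis and B. Sari, \textit{A study of conditional spreading sequences}, J. Funct. Anal., 273 (2017), 1205--1257.

\bibitem[BL]{BL} B. Beauzamy and J.-T. Laprest\'e, \textit{Mod\`eles \'etal\'es des espaces de Banach}, Hermann, 1984.

\bibitem[DFJP]{DFJP} W. J. Davis, T. Figiel, W. B. Johnson and A. Pe\l czy\'nski, \textit{Factoring weakly compact operators}, J. Funct. Anal., 17 (1974), 311--327.

\bibitem[DOS]{DOS} S. J. Dilworth, E. Odell and B. Sari, \textit{Lattice structures and spreading models}, Israel J. Math., 161 (2007), 387--411.

\bibitem[Do]{Do} P. Dodos, \textit{On antichains of spreading models of Banach spaces}, Canad. Math. Bull., 53 (2010), 64--76.

\bibitem[FPR]{FPR} V. Ferenczi, A. M. Pelczar and C. Rosendal, \textit{On a question of Haskell P. Rosenthal concerning a characterization of $c_0$ and $\ell_p$}, Bull. London Math. Soc., 36 (2004), 396--406.

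\bibitem[FR]{FR} V. Ferenczi and C. Rosendal, \textit{Complexity and homogeneity in Banach spaces}, in \textit{Banach Spaces and their Applications in Analysis}, de Gruyter, 2007, 83--110.

\bibitem[FOSZ]{FOSZ} D. Freeman, E. Odell, B. Sari and B. Zheng, \textit{On spreading sequences and asymptotic structures}, Trans. AMS, 370 (2018), 6933--6953.

\bibitem[Ke]{Ke} A. S. Kechris, \textit{Classical Descriptive Set Theory}, Grad. Texts in Math., 156, Springer, 1995.

\bibitem[KT]{KT} H. Koch and D. Tataru, \textit{Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math., 58 (2005), 217--284.

\bibitem[LeT]{LeT} D. H. Leung and W.-K. Tang, \textit{Semilattice structures of spreading models}, Proc. AMS, 136 (2008), 3561--3570.

\bibitem[Li]{Li} J. Lindenstrauss, \textit{On James's paper ``Separable conjugate spaces''}, Israel J. Math., 9 (1971), 279--284.

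\bibitem[LT]{LT} J. Lindenstrauss and L. Tzafriri, \textit{Classical Banach Spaces I}, Springer, 1977.

\bibitem[RY]{RY} D. Raghavan and T. Yorioka, \textit{Suslin lattices}, Order, 31 (2014), 55--79.

\bibitem[Sa]{Sa} B. Sari, \textit{On Banach spaces with few spreading models}, Proc. AMS, 134 (2006), 1339--1345.

\bibitem[ST]{ST} B. Sari and K. Tyros, \textit{On the structure of the set of higher order spreading models}, arXiv:1310.5429.

\bibitem[To]{To} S. Todor\v{c}evi\'c, \textit{Partition Problems in Topology}, Contemp. Math., 84, AMS, 1989.

\bibitem[Y]{Y} L. C. Young, \textit{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math., 67 (1936), 251--282.

\end{thebibliography}
\end{document}
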